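\documentclass[12pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ho}{\mathrm{Homeo}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Homogeneous Continua with Isomorphic Homeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuum $X$ is homogeneous if its homeomorphism group $\Ho(X)$ is
transitive. We show that in each finite dimension there are $2^{\aleph_0}$
pairwise non-homeomorphic homogeneous continua whose homeomorphism groups are
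isomorphic as topological groups. This answers a question of Wechsler. We also
realize each countable group as $\out(\Ho(X))$ for a homogeneous Peano
continuum $X$.
\end{abstract}

\section{Introduction}

A \emph{continuum} is a compact connected metrizable space with more than one
point. It is a \emph{curve} if it is one-dimensional, a \emph{Peano continuum}
if it is locally connected, and \emph{homogeneous} if its group of
homeomorphisms $\Ho(X)$ acts transitively. Examples of homogeneous continua
are the closed connected manifolds, the Hilbert cube, the Menger compacta
$\mu^k$, the solenoids and the pseudo-arc. With the compact-open topology,
$\Ho(X)$ is a Polish group, and by Effros~\cite{E} a homogeneous continuum $X$
is one of its coset spaces. We study whether $X$ can be recovered from this
group.

There are many positive results. Wechsler~\cite{We} proved that sufficiently
highly homogeneous spaces are determined by their homeomorphism groups with
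the point-open topology, and Thomas~\cite{T} weakened his hypotheses.
Whittaker~\cite{Wh} showed that for closed manifolds the abstract group
suffices. Rubin~\cite{R} extended this to all locally compact spaces having
enough homeomorphisms of small support. For his spaces each group isomorphism
is induced by a homeomorphism, so that
$\out(\Ho(X))=\aut(\Ho(X))/\inn(\Ho(X))$ is trivial. The following question,
attributed to Wechsler, is recorded in the problem lists of Lewis~\cite{L} and
Pearl~\cite{Pe}:

\begin{quote}
If two homogeneous continua have isomorphic and homeomorphic homeomorphism
groups, must they be homeomorphic?
\end{quote}

\noindent
The closest earlier result known to us is due to van Mill~\cite{vM}. He split
the $2$-sphere into two non-homeomorphic, connected, homogeneous dense subsets
whose homeomorphism groups are algebraically isomorphic. These spaces are not
compact. We will answer the question negatively, for either of the two usual
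topologies on the group:

\begin{theorem}\label{curves}
There are $2^{\aleph_0}$ pairwise non-homeomorphic homogeneous curves such
that for any two of them, $X$ and $Y$, there is a group isomorphism
$\Ho(X)\to\Ho(Y)$ which is a homeomorphism both for the compact-open and for
the point-open topologies.
\end{theorem}

These curves are Cantor set bundles over the Menger curve. We attach a
solenoid to each basic cohomology class of the base, and this makes the fibres
recognizable from the topology alone. The bundles can then be varied in a way
which changes the space but not its group.

The only homogeneous Peano curves are the circle and the Menger curve
(Anderson~\cite{An}). In all higher dimensions we obtain locally connected
examples. Here the assertion concerns the compact-open topology only.

\begin{theorem}\label{peano}
For each integer $n\ge2$ there are $2^{\aleph_0}$ pairwise non-homeomorphic
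$n$-dimensional homogeneous Peano continua whose homeomorphism groups are
isomorphic as Polish groups.
\end{theorem}

The conclusion of Rubin's theorem about automorphisms fails as well:

\begin{theorem}\label{outer}
For each countable group $G$ there is an infinite-dimensional homogeneous
Peano continuum $X$ such that the abstract group $\Ho(X)$ satisfies
$\out(\Ho(X))\cong G$.
\end{theorem}

Homogeneous Cantor set bundles over the Menger curve go back to
Case~\cite{C}; see also Prajs~\cite{Pr}. The rigidity of products of Menger
spaces, which underlies Theorems~\ref{peano} and~\ref{outer}, was discovered by
Kuperberg, Kuperberg and Transue~\cite{KKT}. Such products, twisted by finite
groups, were used by K.~Kuperberg~\cite{KK} and G.~Kuperberg~\cite{GK} to
construct homogeneous continua which are not bihomogeneous.
Theorem~\ref{outer} is a topological counterpart of the theorem of Droste and
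Shelah~\cite{DS} on outer automorphisms of the automorphism groups of doubly
homogeneous chains. As in their proof, a reconstruction theorem is combined
with a coding of the regular action of $G$.

\section{Free actions on the Menger curve}

In this section we collect the facts on Menger manifolds which we need, and we
construct free actions of profinite groups having a transitive centralizer.

All profinite groups are metrizable, and they act on the right, as do groups
of deck transformations. A map is \emph{monotone} if its fibres are connected,
and \emph{essential} if it is not null-homotopic. A \emph{$\mu^k$-manifold}
($k\ge1$) will mean a continuum in which each point has a neighbourhood
homeomorphic to $\mu^k$. A space is \emph{strongly locally homogeneous} if for
each open set $U$, the group of homeomorphisms supported in $U$ has open orbits
in $U$.

\begin{proposition}\label{known}
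\begin{itemize}
\item[(a)] {\rm(Bestvina~\cite{B})} Each $\mu^k$-manifold is $k$-dimensional,
locally $(k-1)$-connected, homogeneous and strongly locally homogeneous, and
each of its non-empty open subsets contains a $k$-sphere.
\item[(b)] {\rm(\cite{B})} For each finite connected polyhedron $W$ there are
a $\mu^k$-manifold $B$ and a map $B\to W$ which induces an epimorphism of
fundamental groups, and an isomorphism if $k\ge2$.
\item[(c)] {\rm(Anderson, Wilson~\cite{Wi})} Each Peano continuum is a
monotone image of $\mu^1$.
\item[(d)] {\rm(Panagiotopoulos and Solecki~\cite{PS})} If
$\gamma_0,\gamma_1$ are monotone maps of $\mu^1$ onto the same Peano
continuum, then $\gamma_1$ is a uniform limit of maps $\gamma_0u$ with
$u\in\Ho(\mu^1)$.
\end{itemize}
\end{proposition}

Recall that any map from a closed subset of a $k$-dimensional compactum to
$S^k$ extends to the whole compactum. In particular, each $k$-sphere in a
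$\mu^k$-manifold is a retract. We also note:

\begin{lemma}\label{disjoint}
Let $B$ be a $\mu^k$-manifold, $A\subseteq B$ closed and $b\notin A$. Then $b$
has a neighbourhood $U$ such that each map of a sphere into $U$ which is
homotopic in $B$ to a map into $A$ is null-homotopic in $B$.
\end{lemma}

\begin{proof}
Since $B$ is $k$-dimensional and locally $(k-1)$-connected, the
Kuratowski--Dugundji extension theorem applies. Thus for a small enough closed
neighbourhood $U$ of $b$, the map which is the identity on $U$ and sends $A$ to
$b$ extends to a map $B\to B$. Compose the given homotopy with it.
\end{proof}

Let a profinite group $P$ act freely on a compactum $X$, and let $E\le P$ be
closed. Then $X\to X/E$ and $X/E\to X/P$ are inverse limits of finite
coverings. Hence paths, and more generally maps from simply connected Peano
continua, lift uniquely once the image of one point is chosen. Since the fibres
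are totally disconnected, compactness shows that \emph{small paths have small
lifts}: for each $\varepsilon>0$ there is $\delta>0$ such that all lifts of
paths of diameter $<\delta$ have diameter $<\varepsilon$.

Free actions of profinite groups on Menger compacta were studied by
Dranishnikov~\cite{Dr} and Ageev~\cite{Ag}. We give a direct proof of the
property which we require.

\begin{proposition}\label{action}
Each profinite group $D$ acts freely on a Menger curve $N$ in such a way that
$N/D$ is a Menger curve and the centralizer of $D$ in $\Ho(N)$ is transitive on
$N$.
\end{proposition}

\begin{proof}
Write $D$ as the inverse limit of finite quotients $D_n$ with $D_0=1$. We
define continua $N_n$ with free $D_n$-actions such that $N_n/D_n=\mu^1$. Put
$N_0=\mu^1$. Given $N_n$, choose a finite connected graph $T$ on which
$D_{n+1}$ acts freely, let $Q=(N_n\times T)/D_{n+1}$, and choose a monotone
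surjection $\gamma:\mu^1\to Q$. Put
\[
N_{n+1}=\{(m,z)\in\mu^1\times(N_n\times T):\ \gamma(m)=zD_{n+1}\}.
\]
The projection $\pi:N_{n+1}\to N_n$ is an equivariant monotone surjection. So
$N_{n+1}$ is a connected finite cover of $\mu^1$.

\medskip\noindent\emph{Claim.} Let $h$ be an equivariant homeomorphism of
$N_n$, let $x,y\in N_{n+1}$ with $h\pi(x)=\pi(y)$, and let $\varepsilon>0$.
Then there is an equivariant homeomorphism $h'$ of $N_{n+1}$ with $h'(x)=y$
such that $\pi h'$ is $\varepsilon$-close to $h\pi$.

\medskip
Choose a connected open neighbourhood $W$ of $\pi(y)$ whose translates under
$D_n$ are pairwise disjoint and of diameter $<\varepsilon/2$. The map
$h\times\id$ induces a homeomorphism $\bar h$ of $Q$. By
Proposition~\ref{known}(d) there is $u\in\Ho(\mu^1)$ with $\gamma u$ as close
to $\bar h\gamma$ as we wish. Put $h''(m,z)=(u(m),z')$, where $z'$ is the
unique point over $\gamma u(m)$ close to $(h\times\id)(z)$. Then $h''$ is an
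equivariant homeomorphism. We may assume that $\pi h''$ is
$\varepsilon/2$-close to $h\pi$ and that $\pi h''(x)\in W$.

Consider the group of equivariant homeomorphisms of $N_{n+1}$ which preserve
each set $\pi^{-1}(Wd)$ and fix all other points. It contains the equivariant
lifts of homeomorphisms of $\mu^1$ supported in small subsets of the image of
$\pi^{-1}(W)$. So its orbits in $\pi^{-1}(W)$ are open. As $\pi^{-1}(W)$ is
connected, some element $g$ of this group sends $h''(x)$ to $y$. Now $h'=gh''$
proves the Claim.

Let $N$ be the inverse limit, with maps $\pi_i:N\to N_i$ and
$\pi^j_i:N_j\to N_i$. Since the bonding maps are monotone, $N$ is a Peano
curve. The group $D$ acts freely on $N$, and $N/D=\varprojlim N_n/D_n$ is also
a Peano curve.

Let $x,y\in N$. By the Claim and uniform continuity, we can choose inductively
equivariant homeomorphisms $h_n$ of $N_n$ with $h_n\pi_n(x)=\pi_n(y)$ such that
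\[
\pi^j_i\,h_j^{e}\,\pi^{n+1}_j\,h_{n+1}^{s}\quad\text{and}\quad
\pi^j_i\,h_j^{e}\,\pi^{n}_j\,h_{n}^{s}\,\pi^{n+1}_n
\]
are $2^{-n}$-close whenever $i\le j\le n$, $e\in\{0,1,-1\}$ and $s=\pm1$. The
case $e=0$ yields equivariant maps $g_s:N\to N$ with
$\pi_jg_s=\lim_n\pi^n_jh_n^s\pi_n$ uniformly. The case $e=-s$ shows that
$\pi^j_ih_j^{-s}\pi_jg_s$ is $2^{1-j}$-close to $\pi_i$. Letting $j\to\infty$
we get $g_{-s}g_s=\id$. So $g_1$ is an equivariant homeomorphism with
$g_1(x)=y$.

Thus $N$ and $N/D$ are homogeneous Peano curves. Both map monotonically onto
$\mu^1$, so neither is a circle. By \cite{An} they are Menger curves.
\end{proof}

Finally we record an elementary fact on the symmetric groups $S_m$.

\begin{lemma}\label{symmetric}
Let $D=\prod_{m\ge7}S_m^{\,r_m}$, where $r_m\in\N=\{0,1,\dots\}$. Each
continuous automorphism of $D$ is an inner automorphism followed by a
permutation of isomorphic factors.
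\end{lemma}

\begin{proof}
An automorphism permutes the minimal normal subgroups, which are the
alternating groups in the factors, and $\aut(A_m)=S_m$. So we may assume that
it fixes these subgroups pointwise. Their common centralizer is trivial, hence
the automorphism is the identity.
\end{proof}

\section{Construction of homogeneous curves}

In this section we prove Theorem~\ref{curves}. All our curves will be
quotients of a single curve $X$.

\paragraph{General assumption.}
Throughout this section let $D=\prod_{m\ge7}S_m$, let $N$ be given by
Proposition~\ref{action}, and put $M=N/D$. Since $M$ is a Menger curve, the
group of homotopy classes of maps $M\to S^1$ is free abelian of countably
infinite rank. We fix maps $f_i:M\to S^1$ ($i\in\N$) representing a basis. Let
$\Sigma$ be the $5$-adic solenoid, $e:\Sigma\to S^1$ the projection with kernel
$\Z_5$, the group of $5$-adic integers, and $\iota:\mathbb{R}\to\Sigma$ the
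one-parameter subgroup with $e\iota(t)=\exp(2\pi\mathrm{i}t)$.

\medskip
We put
\[
X=\{(n,s)\in N\times\Sigma^{\N}:\ e(s_i)=f_i(nD)\text{ for each }i\in\N\}.
\]
Let $K=\Z_5^{\N}$ and $P=K\times D$. Then $P$ acts freely on $X$, with $X/K=N$
and $X/P=M$. Let $\Gamma$ be the centralizer of $D$ in $\Ho(X)$.

If the lift from $x\in X$ of a loop $\gamma$ in $M$ ends at $xg$, we call
$g\in P$ the \emph{monodromy} of $\gamma$ at $x$. Its $K$-component is
$(\deg f_i\gamma)_{i\in\N}$.

\begin{lemma}\label{dense}
The monodromies at any point form a dense subgroup of $P$. Each path component
of $X$ is dense, $X$ is a curve, and $\Gamma$ is transitive on $X$.
\end{lemma}

\begin{proof}
Let $L$ be the closure of the group of monodromies. It projects onto $D$, since
$N$ is path connected. Suppose that it does not project onto $K$. Then its
image is annihilated by a non-trivial continuous homomorphism $K\to\Z/5\Z$. So
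there is a finite product $f=\prod f_i^{a_i}$, with some $a_i$ prime to $5$,
whose degree on each loop is divisible by $5$. By the lifting criterion for
coverings, $f$ has a continuous fifth root. This contradicts the choice of the
$f_i$. Now $K$ and $D$ have no common non-trivial continuous quotient, since
abelian quotients of $D$ have exponent at most $2$. By Goursat's lemma, $L=P$.

Hence each path component is dense, and $X$ is connected. It is an inverse
limit of finite covers of $M$, so it is a curve.

Let $c\in\Ho(N)$ commute with $D$, and let $f\in\Ho(M)$ be induced by $c$.
Write
\[
f_i\circ f=\exp(2\pi\mathrm{i}\varphi_i)\prod_jf_j^{a_{ij}}
\]
with continuous $\varphi_i:M\to\mathbb{R}$. The integer matrix $(a_{ij})$ is
row-finite and has a row-finite inverse. Therefore
\[
(n,s)\longmapsto\Bigl(c(n),\ \bigl(\iota(\varphi_i(nD))
\textstyle\prod_js_j^{a_{ij}}\bigr)_{i\in\N}\Bigr)
\]
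is an element of $\Gamma$ covering $c$. Since also $K\subseteq\Gamma$,
transitivity follows from Proposition~\ref{action}.
\end{proof}

\begin{definition}
Let $\mathcal{E}$ be the set of all subgroups $E=\prod_{m\ge7}E_m$ of $D$ such
that each $E_m$ is the stabilizer in $S_m$ of $\{1\}$ or of $\{1,2\}$. For
$E\in\mathcal{E}$ put $X_E=X/E$, and let $p:X_E\to M$ be the projection.
\end{definition}

The two possible groups $E_m$ are non-normal maximal subgroups of $S_m$ of
different orders. Hence the $2^{\aleph_0}$ members of $\mathcal{E}$ are
pairwise non-conjugate, each is its own normalizer in $D$, and none contains a
non-trivial normal subgroup of $D$. Each $X_E$ is a curve on which $\Gamma$
acts transitively.

Next we describe the fibres of $p$ topologically. For a map $F$ into $S^1$ and
a path $\alpha$ in its domain, let $w(F,\alpha)$ be the increment along
$\alpha$ of a continuous argument of $F$, divided by $2\pi$.

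\begin{definition}
Let $Y$ be a space. We call a map $F:Y\to S^1$ \emph{exact} if $w(F,\alpha)=0$
for each loop $\alpha$ in $Y$. If $x\in U\subseteq Y$, we say that $F$ is
\emph{unbounded on $(U,x)$} if the numbers $w(F,\alpha)$, for paths $\alpha$ in
$U$ starting at $x$, are unbounded. We write $x\preceq y$ if for each
neighbourhood $V$ of $y$ there is a neighbourhood $U$ of $x$ such that each
exact map which is unbounded on $(U,x)$ is unbounded on $(V,y)$.
\end{definition}

\begin{lemma}\label{recognize}
Let $E\in\mathcal{E}$ and $x,y\in X$.
\begin{itemize}
\item[(a)] If $y\in xP$ and $x,y$ lie in the same path component of $X$, then
$xE\preceq yE$ in $X_E$.
\item[(b)] If $xE\preceq yE$ in $X_E$, then $y\in xP$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y=xg$ with $g\in P$, and let $\omega$ be a path from $x$ to $y$. Let
$F$ be an exact map on $X_E$, which we also regard as an exact map on $X$. We
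first show that
\begin{equation}\tag{$*$}
\sup\{\,|w(F,\alpha)-w(F,\alpha g)|:\ \alpha\text{ a path in $X$ starting at }
x\,\}<\infty .
\end{equation}
Cover $N$ by finitely many connected open sets, so small that $|w(F,\cdot)|<1$
on all $P$-translates of lifts of paths in any one of them. For each of these
sets fix a path from one of its points to $xK$. On the $P$-translates of a
fixed path in $X$, the function $w(F,\cdot)$ is bounded, by compactness of $P$.
So there is a constant $C$ such that each point of $X$ is joined to the set
$xK$ by a path $\beta$ with $|w(F,\beta)|\le C$ and $|w(F,\beta g)|\le C$.

Given $\alpha$, append such a path $\beta$. We obtain a path $\eta$ from $x$ to
$xk$, for some $k\in K$. Since $k$ is central in $P$, the path $\eta g$ runs
from $y$ to $yk$. Thus $\eta$, $\omega k$, the reverse of $\eta g$ and the
reverse of $\omega$ form a loop. By exactness,
\[
w(F,\eta)-w(F,\eta g)=w(F,\omega)-w(F,\omega k).
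\]
The right-hand side is bounded independently of $k$, which proves $(*)$.

Now let $V$ be a neighbourhood of $yE$. Choose a neighbourhood $U$ of $xE$ so
small that for each path in $p(U)$ starting at $p(yE)$, its lift from $yE$
stays in $V$. This choice does not depend on $F$. A path in $U$ from $xE$ lifts
to a path $\alpha$ from $x$, and then $\alpha g$ projects to a path in $V$ from
$yE$. Hence $(*)$ gives $xE\preceq yE$.

(b) Suppose that $p(xE)\ne p(yE)$. Let $A$ be a closed neighbourhood of $p(yE)$
missing $p(xE)$, and put $V=p^{-1}(A)$. Let $U$ be any neighbourhood of $xE$.
Choose a connected open neighbourhood $W$ of $p(xE)$, disjoint from $A$, such
that lifts from $xE$ of paths in $W$ stay in $U$. Choose a circle
$S\subseteq W$ and a map $f:M\to S^1$ which is a homeomorphism on $S$ and
constant on $A$.

A loop in $X_E$ projects to a loop in $M$ whose monodromy has trivial
$K$-component. All the $f_i$, and hence $f$, have degree $0$ on that loop. So
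$fp$ is exact. Lifting paths in $W$ which run many times around $S$, we see
that $fp$ is unbounded on $(U,xE)$. But $fp$ is constant on $V$. Thus
$xE\not\preceq yE$.
\end{proof}

\begin{proposition}\label{all}
Let $E,E'\in\mathcal{E}$, and let $h:X_E\to X_{E'}$ be a homeomorphism. Then
$E=E'$, and $h$ is induced by an element of $\Gamma$.
\end{proposition}

\begin{proof}
Let $x\in X$. By Lemma~\ref{dense}, the points $y$ of
Lemma~\ref{recognize}(a) are dense in $xP$. Since $h$ preserves $\preceq$,
Lemma~\ref{recognize} shows that $h$ maps each fibre over $M$ into a fibre. The
same holds for $h^{-1}$. So $h$ covers some $f\in\Ho(M)$.

Choose $x,x'\in X$ with $h(xE)=x'E'$. For a path $\gamma$ in $M$ starting at
$xP$, let $x_\gamma$ be the end of the lift of $\gamma$ from $x$, and
$x'_\gamma$ the end of the lift of $f\gamma$ from $x'$. By uniqueness of lifts,
\begin{equation}\tag{$**$}
h(x_\gamma E)=x'_\gamma E'.
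\end{equation}
Let $L\le P\times P$ be the closure of the group of all pairs $(g,g')$ such
that $x_\gamma=xg$ and $x'_\gamma=x'g'$ for some loop $\gamma$. By
Lemma~\ref{dense}, $L$ projects onto both factors. By $(**)$ we have
$h(xgE)=x'g'E'$ for all $(g,g')\in L$, so $g\in E$ if and only if $g'\in E'$.
Hence $\{g:(g,1)\in L\}$ is a normal subgroup of $P$ contained in $E$, and so
it is trivial. Likewise $\{g':(1,g')\in L\}$ is trivial. Thus $L$ is the graph
of a continuous automorphism $\theta$ of $P$ with $\theta(E)=E'$.

Define $\wt h:X\to X$ by $\wt h(x_\gamma g)=x'_\gamma\theta(g)$ for paths
$\gamma$ and $g\in P$. If $x_\gamma g=x_\delta g_1$, then the loop
$\gamma\delta^{-1}$ has monodromy $g_1g^{-1}$ at $x$, so its image under $f$
has monodromy $\theta(g_1g^{-1})$ at $x'$. Hence $\wt h$ is well-defined. It is
a bijection, and $\wt h(zg)=\wt h(z)\theta(g)$ for all $z\in X$, $g\in P$.

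To check continuity, let $z_n\to z$. Join $zP$ to $z_nP$ by paths $\gamma_n$
with diameters tending to $0$. Their lifts from $z$ end at points
$z_ng_n\to z$. Since the compact group $P$ acts freely, $g_n\to1$. The lift of
$f\gamma_n$ from $\wt h(z)$ ends at $\wt h(z_n)\theta(g_n)$, and so
$\wt h(z_n)\to\wt h(z)$. Thus $\wt h$ is a homeomorphism. It covers $h$ by
$(**)$, because the points $x_\gamma$ are dense.

Now $D$ is the closure of the set of torsion elements of $P$, so
$\theta(D)=D$. By Lemma~\ref{symmetric} there is $d\in D$ with
$\theta(a)=d^{-1}ad$ for all $a\in D$. Hence $E'=d^{-1}Ed$, which forces $E'=E$
and $d\in E$. Then $z\mapsto\wt h(z)d^{-1}$ belongs to $\Gamma$ and induces
$h$.
\end{proof}

Now we can give the

\paragraph{Proof of Theorem~\ref{curves}:}
By Lemma~\ref{dense} and Proposition~\ref{all}, the $X_E$ ($E\in\mathcal{E}$)
are pairwise non-homeomorphic homogeneous curves, and the natural homomorphism
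$\Gamma\to\Ho(X_E)$ is onto. It is continuous for both topologies. The map
\[
X\longrightarrow(X_E)^D,\qquad x\longmapsto(xdE)_{d\in D},
\]
into the Cartesian power is continuous and $\Gamma$-equivariant. It is
injective, since the conjugates of $E$ have trivial intersection, and so it is
an embedding. Consequently $\Gamma$ acts faithfully on $X_E$. Moreover, if a
net in $\Gamma$ converges to an element of $\Gamma$ pointwise (uniformly) on
$X_E$, then it does so pointwise (uniformly, respectively) on $X$. Thus
$\Gamma\to\Ho(X_E)$ is an isomorphism and a homeomorphism for both topologies.
As $\Gamma$ does not depend on $E$, the theorem follows. \hfill$\Box$

\section{Locally connected continua}

In this section we prove Theorem~\ref{peano}. The examples are bundles with
fibre $\mu^1$ whose holonomy is a dense subgroup of a profinite group. The
space will remember how this subgroup is embedded, whereas the homeomorphism
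group will not. First we provide the groups.

Let $R=\Z[t,t^{-1},(t-1)^{-1}]$. Its group of units $R^\times$ is generated by
$-1$, $t$ and $t-1$, and it spans $R$ additively. So the affine group
$\Lambda=R\rtimes R^\times$ has four generators, and its centre is trivial. In
this section, let $D=\Z_3\rtimes\Z_3^\times$ be the affine group of the
$3$-adic integers, and $\chi:D\to\Z_3^\times$ the projection.

Let $\Xi$ be the set of all transcendental $\xi\in\Z_3$ with
$\xi\equiv2\pmod 9$. Then $|\Xi|=2^{\aleph_0}$. For $\xi\in\Xi$, the
substitution $t\mapsto\xi$ defines an embedding $j_\xi:\Lambda\to D$. Its image
is dense, since $\xi$ generates $\Z_3^\times$ topologically.

\begin{lemma}\label{affine}
Let $\xi,\zeta\in\Xi$, let $\alpha$ be a continuous automorphism of $D$, and
let $\beta\in\aut(\Lambda)$ satisfy $\alpha j_\xi=j_\zeta\beta$. Then $\zeta$
lies in the group generated by $-1$, $\xi$ and $\xi-1$. If $\zeta=\xi$, then
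$\beta$ is inner.
\end{lemma}

\begin{proof}
The automorphism $\alpha$ preserves the commutator subgroup $\Z_3$ and acts on
it by a scalar. Each $d\in D$ acts on this subgroup by the scalar $\chi(d)$.
Hence $\chi\alpha=\chi$ and $\chi j_\xi=\chi j_\zeta\beta$. Comparing images
gives the first assertion.

Let $\zeta=\xi$. Then $\beta$ preserves $R$ and induces the identity on
$R^\times$. So $\beta|_R$ commutes with multiplication by units. It is
therefore $R$-linear, hence is itself multiplication by a unit. Modulo inner
automorphisms we may assume that $\beta|_R=\id$. Since $t-1$ is a unit, after a
further conjugation by an element of $R$ we may assume that $\beta$ fixes
$t\in R^\times$. Then $\beta$ preserves the centralizer $R^\times$ of $t$, and
so $\beta=\id$.
\end{proof}

\paragraph{General assumption.}
Fix $k\ge1$. By Proposition~\ref{known}(b), applied to a wedge of four circles,
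there is a $\mu^k$-manifold $B$ having a connected regular covering
$\wt B\to B$ with deck group $\Lambda$. Let $D$ act on $N$ as in
Proposition~\ref{action}, and let $C$ be its centralizer in $\Ho(N)$.

\medskip
Let $H$ be the group of all $f\in\Ho(B)$ which have a lift
$\wt f\in\Ho(\wt B)$ commuting with $\Lambda$. This lift is unique, as
$\Lambda$ has trivial centre. Each $f$ close enough to the identity has such a
lift, obtained by moving points within the sheets over a finite cover of $B$ by
small connected open sets. Hence $H$ is an open subgroup of $\Ho(B)$, and its
action on $\wt B$ is continuous. By Effros' theorem~\cite{E}, the orbits of an
open subgroup of $\Ho(B)$ are open. So $H$ is transitive on $B$.

\begin{definition}
For $\xi\in\Xi$, let $Y_\xi$ be the quotient of $\wt B\times N$ by the action
$(b,n)\lambda=(b\lambda,nj_\xi(\lambda))$ of $\Lambda$. We denote its points by
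$[b,n]$, and we let $p:Y_\xi\to B$ and $q:Y_\xi\to N/D$ be the projections.
\end{definition}

Thus $Y_\xi$ is a locally trivial bundle over $B$ with fibre $N$, and so it is
a Peano continuum. It has dimension $k+1$, since it is locally homeomorphic to
$B\times N$, which has dimension at most $k+1$ and contains a $(k+1)$-cell. The
Polish group $H\times C$ acts continuously, faithfully and transitively on
$Y_\xi$ by
\[
(f,c)[b,n]=[\wt f(b),c(n)].
\]

For $x,y\in Y_\xi$ we write $x\sim y$ if for all neighbourhoods $U$ of $x$ and
$V$ of $y$, there is a map of a sphere of positive dimension into $U$ which is
essential in $Y_\xi$ and homotopic to a map into $V$. The next lemma adapts the
argument of \cite{KKT,KK}.

\begin{lemma}\label{related}
We have $x\sim y$ if and only if $p(x)=p(y)$ or $q(x)=q(y)$.
\end{lemma}

\begin{proof}
Let $x=[b,n]$. If $p(x)=p(y)$, write $y=[b,n']$ and let $S$ be a small
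$k$-sphere near $b$. The spheres $[S,n]$ and $[S,n']$ are homotopic, as $N$ is
path connected. They are essential, since they project homeomorphically onto a
retract of $B$. So $x\sim y$.

If $q(x)=q(y)$, then by density of $j_\xi(\Lambda)$ each open neighbourhood $V$
of $y$ contains a point $[b',n]$. Let $S$ be a small circle near $n$. Then
$[b,S]\subseteq U$ and $[b',S]\subseteq V$ are homotopic, as $\wt B$ is path
connected. They are essential, since $\{b\}\times S$ is a retract of the
covering space $\wt B\times N$. So again $x\sim y$.

Now let $p(x)\ne p(y)$ and $q(x)\ne q(y)$. Choose a closed neighbourhood $A_1$
of $p(y)$ missing $p(x)$, and a closed $D$-invariant neighbourhood
$A_2\subseteq N$ of the orbit $q(y)$ missing $n$. Lemma~\ref{disjoint} gives
corresponding neighbourhoods $U_1$ of $p(x)$ and $U_2$ of $n$. We may assume
that $U_1$ is evenly covered, with sheet $\wt U_1\ni b$. Put
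$U=[\wt U_1,U_2]$ and $V=p^{-1}(A_1)\cap q^{-1}(A_2/D)$.

Let $s$ be a map of a sphere into $U$ which is homotopic to a map into $V$.
Lift $s$ to a map $(s_1,s_2)$ into $\wt U_1\times U_2$. The lifted homotopy
ends in $\wt B\times A_2$, so $s_2$ is null-homotopic. Likewise $ps$ is
null-homotopic, and hence so is its lift $s_1$. Thus $s$ is inessential, and
$x\not\sim y$.
\end{proof}

\begin{proposition}\label{split}
Let $h:Y_\xi\to Y_\zeta$ be a homeomorphism. Then there are $g\in\Ho(\wt B)$,
covering a homeomorphism of $B$, and $c\in\Ho(N)$ such that
$h[b,n]=[g(b),c(n)]$ for all $b$ and $n$.
\end{proposition}

\begin{proof}
The map $(p,q)$ is onto $B\times N/D$. So by Lemma~\ref{related}, the maximal
sets of pairwise $\sim$-related points are precisely the fibres of $p$ and the
fibres of $q$. The former are path connected. The orbits of $D$ are totally
disconnected, so the path components of a fibre of $q$ are the \emph{leaves}
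$[\wt B,n]$ contained in it. There are uncountably many of these, because
$\Lambda$ is countable. Hence $h$ maps $p$-fibres onto $p$-fibres, $q$-fibres
onto $q$-fibres, and leaves onto leaves. In particular, $h$ covers some
$f\in\Ho(B)$.

Fix $n_0$ and choose $n_1$ with $h[\wt B,n_0]=[\wt B,n_1]$. Since $\Lambda$
acts freely on $N$, the equation $h[b,n_0]=[g(b),n_1]$ defines a bijection $g$
of $\wt B$ covering $f$. Let $b$ vary in a small connected open set, and
express $h[b,n_0]$ in a bundle chart given by a sheet of $\wt B$. Its
$N$-coordinate is continuous and stays in one $D$-orbit, so it is constant.
Hence $g(b)$ stays in one sheet. Thus $g$ is a bijective local homeomorphism.

Now write $h[b,n]=[g(b),c_b(n)]$ with $c_b\in\Ho(N)$. For fixed $n$, the map
$b\mapsto c_b(n)$ is continuous with values in one $D$-orbit. As $\wt B$ is
connected, it is constant. So $c=c_b$ does not depend on $b$.
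\end{proof}

\paragraph{Proof of Theorem~\ref{peano}:}
Let $k=n-1$. Let $h:Y_\xi\to Y_\zeta$ be a homeomorphism, and take $g$ and $c$
from Proposition~\ref{split}. There is $\beta\in\aut(\Lambda)$ with
$g(b\lambda)=g(b)\beta(\lambda)$. Since $h$ is well-defined,
\[
c(zj_\xi(\lambda))=c(z)\,j_\zeta(\beta(\lambda))\qquad
(z\in N,\ \lambda\in\Lambda).
\]
By density, $c$ normalizes the compact subgroup $D$ of $\Ho(N)$. It induces a
continuous automorphism $\alpha$ of $D$ with $\alpha j_\xi=j_\zeta\beta$. By
Lemma~\ref{affine}, for given $\xi$ there are only countably many possibilities
for $\zeta$. Hence the $Y_\xi$ represent $2^{\aleph_0}$ homeomorphism types.

If $\zeta=\xi$, then $\beta$ is inner by Lemma~\ref{affine}. Composing $(g,c)$
with the action of an element of $\Lambda$ does not change $h$, so we may
assume that $\beta=\id$. Then $g=\wt f$ for some $f\in H$, and $c\in C$. Thus
$H\times C\to\Ho(Y_\xi)$ is a continuous bijective homomorphism of Polish
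groups, and hence a topological isomorphism. The group $H\times C$ does not
depend on $\xi$. \hfill$\Box$

\section{Outer automorphisms}

In this section we prove Theorem~\ref{outer}. We code the regular action of $G$
into a twisted product of $\mu^2$-manifolds. Then we add one more twist, which
destroys the symmetry of the space but not that of its homeomorphism group. We
will use the following two results.

\begin{proposition}[Rubin \cite{R}]\label{rubin}
Let $\Omega$ be a locally compact Hausdorff space without isolated points and
$\Gamma\le\Ho(\Omega)$. Assume that for each open set $U$ and each $x\in U$,
the orbit of $x$ under the elements of $\Gamma$ supported in $U$ is somewhere
dense. Then each automorphism of $\Gamma$ is conjugation by a unique
homeomorphism of $\Omega$.
\end{proposition}

The next lemma is due to K.~Kuperberg~\cite{KK} for finite products. For
products of Menger curves see Kennedy Phelps~\cite{Ke}; an unpublished
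extension by Yagasaki to products of copies of $\mu^k$ is reported in
\cite{KK}. We include a proof.

\begin{lemma}\label{product}
Let $T=\prod_{v\in I}T_v$ be a countable product of $\mu^2$-manifolds and
$h\in\Ho(T)$. Then there are a permutation $\sigma$ of $I$ and homeomorphisms
$h_v:T_v\to T_{\sigma v}$ with $h(x)_{\sigma v}=h_v(x_v)$ for all $x$ and $v$.
\end{lemma}

\begin{proof}
A \emph{slice} is a set $Z=\{x:\ x_v=a\}$, where $v\in I$ and $a\in T_v$. Given
$Z$, choose a closed set $A\subseteq T_v\setminus\{a\}$ with non-empty
interior. Then $h(\{x:\ x_v\in A\})$ contains a set
$\{z\}\times\prod_{w\notin J}T_w$ with $J$ finite. Choose $2$-spheres
$O_n\subseteq T_v\setminus A$ converging to $a$, and retractions
$r_n:T_v\to O_n$ which are constant on $A$. For $x\in Z$ let
$s_{n,x}:O_n\to T$ be the inclusion in the coordinate $v$, with the other
coordinates taken from $x$. Its homotopy class does not depend on $x$.

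Suppose that for some $n$, the $w$-coordinate of $hs_{n,x}$ is null-homotopic
for each $w\in J$. Then $s_{n,x}$ is homotopic to a map into
$\{y:\ y_v\in A\}$. Applying $r_n$ to the coordinate $v$, we would contract
$O_n$. So there is $w\in J$ such that for infinitely many $n$ the
$w$-coordinates of the maps $hs_{n,x}$ ($x\in Z$) are essential. They are
mutually homotopic and converge to the points $h(x)_w$. By
Lemma~\ref{disjoint}, $h(x)_w$ is the same for all $x\in Z$.

Thus $h$, and likewise $h^{-1}$, maps slices into slices. No slice properly
contains another, so $h$ permutes the slices. Two distinct slices are disjoint
if and only if they belong to the same coordinate, and the result follows.
\end{proof}

\paragraph{General assumption.}
Let $G=\{g_n:\ n\in\N\}$, with repetitions allowed. Put $I=G\times\N$, and call
$n$ the \emph{level} of $(g,n)$. We join $(g,n)$ to $(g,n+1)$ by an edge with
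label $2n$, and to $(gg_n,n+1)$ by an edge with label $2n+1$.

\medskip
Each vertex of level $n$ meets exactly one edge with each label in
$L_n=\{2n-2,\dots,2n+1\}\cap\N$. Consider a permutation of $I$ which preserves
levels and labelled edges. By the even labels, it acts on all levels by the
same permutation of $G$. By the odd labels, this permutation commutes with all
right translations. So the automorphism group of the labelled graph is $G$,
acting freely by left translations.

Put $F_l=S_{8+l}^{\,3}$ and $\Pi_n=S_7\times\prod_{l\in L_n}F_l$. The groups
$\Pi_n$ are centreless and pairwise non-isomorphic. By Lemma~\ref{symmetric},
the displayed factors of $\Pi_n$ are characteristic, and
\[
\out(\Pi_n)=\prod_{l\in L_n}\out(F_l),\qquad\out(F_l)=S_3 .
\]
Let $T_n$ be the universal cover of a $\mu^2$-manifold with fundamental group
$\aut(\Pi_n)$. Then $T_n$ and $B_n=T_n/\Pi_n$ are $\mu^2$-manifolds, and
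$\pi_1(B_n)\cong\Pi_n$. The natural homomorphism $\Ho(B_n)\to\out(\Pi_n)$ is
onto, because $\aut(\Pi_n)$ acts on $T_n$. We denote its components by
$\omega_l:\Ho(B_n)\to S_3$ ($l\in L_n$).

Homeomorphisms of $B_n$ with small support have lifts commuting with $\Pi_n$.
So they lie in the kernel of each $\omega_l$. It also follows that the
centralizer of $\Pi_n$ has open orbits in $T_n$, and hence is transitive.

For a vertex $v$ of level $n$, let $\Pi_v$, $T_v$, $B_v$ be copies of $\Pi_n$,
$T_n$, $B_n$.

\begin{definition}
For each edge $vw$ with label $l$, we call the factors $F_l$ of $\Pi_v$ and
$\Pi_w$ \emph{tied}. In addition we tie the factors $S_7$ of $\Pi_{(1,0)}$ and
$\Pi_{(1,1)}$. Let $\Delta\le\prod_{v\in I}\Pi_v$ consist of all elements whose
components in any two tied factors agree. Put
\begin{gather*}
T=\prod_{v\in I}T_v,\qquad X=T/\Delta,\\
\Gamma=\Bigl\{(f_v)\in\prod_{v\in I}\Ho(B_v):\ \omega_l(f_v)=\omega_l(f_w)
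\text{ for each edge $vw$ with label $l$}\Bigr\}.
\end{gather*}
\end{definition}

Observe that each factor is tied to at most one other factor, and that the
additional tie does not occur in the definition of $\Gamma$.

\begin{proposition}\label{group}
The space $X$ is an infinite-dimensional homogeneous Peano continuum, and
$\Ho(X)\cong\Gamma$.
\end{proposition}

\begin{proof}
The profinite group $\Delta$ acts freely on the simply connected Peano
continuum $T$, and its centralizer is transitive. So $X$ is a homogeneous Peano
continuum. It is infinite-dimensional, since a map of compacta with
zero-dimensional fibres does not lower dimension. Each homeomorphism of $X$
lifts to $T$, and the lifts of the identity are the elements of $\Delta$.
Hence $\Ho(X)\cong\mathcal{N}/\Delta$, where $\mathcal{N}$ is the normalizer of
$\Delta$ in $\Ho(T)$.

Let $h\in\mathcal{N}$, with $\sigma$ and $h_v$ as in Lemma~\ref{product}. Since
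$\Delta$ projects onto each $\Pi_v$, the map $h_v$ conjugates $\Pi_v$ onto
$\Pi_{\sigma v}$. So $\sigma$ preserves levels. Two distinct factors are tied
if and only if $\Delta$ does not project onto their product, so $\sigma$
preserves ties. Thus $\sigma$ is an automorphism of the labelled graph. By the
additional tie it fixes $(1,0)$, and so $\sigma=\id$.

Consequently $\mathcal{N}$ consists of all families $(h_v)$ such that each
$h_v$ normalizes $\Pi_v$ and the induced automorphisms of any two tied factors
agree. Passing to the quotients $B_v$ defines a homomorphism
$\mathcal{N}\to\Gamma$. Given $(f_v)\in\Gamma$, choose any lifts $h_v$. On tied
factors they induce automorphisms which agree up to inner ones; for the
additional tie this holds because $\out(S_7)=1$. Correcting the $h_v$ by
elements of $\Pi_v$, we obtain an element of $\mathcal{N}$. So the homomorphism
is onto. Its kernel is $\mathcal{N}\cap\prod\Pi_v$, and this equals $\Delta$
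because all factors are centreless.
\end{proof}

\paragraph{Proof of Theorem~\ref{outer}:}
By Proposition~\ref{group}, it remains to compute $\out(\Gamma)$. The group
$\Gamma$ acts faithfully on the disjoint union $\Omega$ of the $B_v$, and for
each $v$ it contains all homeomorphisms of $B_v$ with sufficiently small
support. By strong local homogeneity, Proposition~\ref{rubin} applies. Hence
$\out(\Gamma)\cong\mathcal{A}/\Gamma$, where $\mathcal{A}$ is the normalizer of
$\Gamma$ in $\Ho(\Omega)$.

An element $\varphi\in\mathcal{A}$ consists of a permutation $\sigma$ of $I$
and homeomorphisms $\varphi_v:B_v\to B_{\sigma v}$. Comparing fundamental
groups, we see that $\sigma$ preserves levels. Let $v\ne w$ be vertices which
both meet an edge with label $l$. The group
\[
\{(\omega_l(f_v),\omega_l(f_w)):\ f\in\Gamma\}
\]
is the diagonal of $S_3\times S_3$ if such an edge joins $v$ to $w$, and is all
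of $S_3\times S_3$ otherwise. Hence $\sigma$ is an automorphism of the labelled
graph, and $\varphi\mapsto\sigma$ is a homomorphism $\mathcal{A}\to G$. It is
onto, since $G$ acts on $\Omega$ by permuting the copies $B_v$, and this action
normalizes $\Gamma$.

Its kernel contains $\Gamma$. Conversely, let $\sigma=\id$. For each edge $vw$
with label $l$, the pair $(\omega_l(\varphi_v),\omega_l(\varphi_w))$ normalizes
the diagonal of $S_3\times S_3$. As $S_3$ is centreless, the pair lies in the
diagonal. So $\varphi\in\Gamma$. Thus
$\out(\Ho(X))\cong\mathcal{A}/\Gamma\cong G$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ag} S.~M.~Ageev, A characterization of the free actions of
zero-dimensional compact groups on $k$-dimensional Menger compacta,
\emph{Izv. Ross. Akad. Nauk Ser. Mat.} 59:2 (1995), 3--46.

\bibitem{An} R.~D.~Anderson, One-dimensional continuous curves and a
homogeneity theorem, \emph{Ann. of Math.} 68 (1958), 1--16.

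\bibitem{B} M.~Bestvina, Characterizing $k$-dimensional universal Menger
compacta, \emph{Mem. Amer. Math. Soc.} 71 (1988), no.~380.

\bibitem{C} J.~H.~Case, Another $1$-dimensional homogeneous continuum which
contains an arc, \emph{Pacific J. Math.} 11 (1961), 455--469.

\bibitem{Dr} A.~N.~Dranishnikov, On free actions of zero-dimensional compact
groups, \emph{Math. USSR-Izv.} 32 (1989), 217--232.

\bibitem{DS} M.~Droste and S.~Shelah, Outer automorphism groups of ordered
permutation groups, \emph{Forum Math.} 14 (2002), 605--621.

\bibitem{E} E.~G.~Effros, Transformation groups and $C^*$-algebras,
\emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem{Ke} J.~Kennedy Phelps, Homeomorphisms of products of universal
curves, \emph{Houston J. Math.} 6 (1980).

\bibitem{GK} G.~Kuperberg, Another homogeneous, non-bihomogeneous Peano
continuum, arXiv:math/9712206.

\bibitem{KK} K.~Kuperberg, Bihomogeneity and Menger manifolds,
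arXiv:math/9804085.

\bibitem{KKT} K.~Kuperberg, W.~Kuperberg and W.~R.~R.~Transue, On the
$2$-homogeneity of Cartesian products, \emph{Fund. Math.} 110 (1980),
131--134.

\bibitem{L} W.~Lewis, Continuum theory problems, \emph{Topology Proc.} 8
(1983), 361--394.

\bibitem{vM} J.~van Mill, Homeomorphism groups and homogeneous spaces,
\emph{Proc. Amer. Math. Soc.} 92 (1984), 449--454.

\bibitem{PS} A.~Panagiotopoulos and S.~Solecki, A combinatorial model for the
Menger curve, \emph{J. Topol. Anal.} 14 (2022); arXiv:1803.02516.

\bibitem{Pe} E.~Pearl (ed.), \emph{Problems from Topology Proceedings}, 2003,
arXiv:math/0312456.

\bibitem{Pr} J.~R.~Prajs, A homogeneous arcwise connected
non-locally-connected curve, \emph{Amer. J. Math.} 124 (2002), 649--675.

\bibitem{R} M.~Rubin, On the reconstruction of topological spaces from their
groups of homeomorphisms, \emph{Trans. Amer. Math. Soc.} 312 (1989), 487--538.

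\bibitem{T} E.~S.~Thomas, Spaces determined by their homeomorphism groups,
\emph{Trans. Amer. Math. Soc.} 126 (1967), 244--250.

\bibitem{We} M.~T.~Wechsler, Homeomorphism groups of certain topological
spaces, \emph{Ann. of Math.} 62 (1955), 360--373.

\bibitem{Wh} J.~V.~Whittaker, On isomorphic groups and homeomorphic spaces,
\emph{Ann. of Math.} 78 (1963), 74--91.

\bibitem{Wi} D.~C.~Wilson, Open mappings of the universal curve onto
continuous curves, \emph{Trans. Amer. Math. Soc.} 168 (1972), 497--515.

\end{thebibliography}
\end{document}
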